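\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\title{\bf Boundary singularities of quasilinear Hamilton--Jacobi equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the results of Bidaut-V\'eron, Garcia-Huidobro and V\'eron on positive solutions of (E) $-\Delta_pu+|\nabla u|^q=0$, $p-1<q<p$, which vanish on the boundary of a domain except at one point. For $q$ at least a critical exponent $q_*$ there is no such solution. For $q<q_*$ they form a family $u_k$, $0<k\le\infty$, whose members have a weak singularity if $k<\infty$ and a strong one if $k=\infty$. The proof rests on explicit barriers, which are functions of the singular $p$-harmonic function of a half-space. It needs no boundary Harnack inequality and no flatness of the boundary, and applies to every bounded $C^2$ domain and every $p>1$.}

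\tableofcontents

\section{Introduction}

Let $N\ge2$, $p>1$ and $p-1<q<p$. Let $\Omega\subset\R^N$ be a bounded $C^2$ domain with $0\in\partial\Omega$ and inner unit normal $e_N$ at $0$. We denote by $\CS(\Omega)$ the set of nonnegative $u\in C^1(\Omega)\cap C(\ov\Omega\setminus\{0\})$ which vanish on $\partial\Omega\setminus\{0\}$ and are weak solutions of
\begin{equation}\label{E}
-\Delta_pu+|\nabla u|^q=0\qquad\text{in }\Omega,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Two questions arise.\smallskip

\noindent{\bf Q-1}- For which $q$ does $\CS(\Omega)$ contain a nonzero function?\smallskip

\noindent{\bf Q-2}- What are its elements, and how do they behave at $0$?\medskip

For $p=2$, Nguyen-Phuoc and V\'eron \cite{NV} answered both, with the help of the Poisson kernel; the threshold is $q=\frac{N+1}{N}$. The case $1<p\le N$ is due to Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV2}. Their argument has three long parts.\smallskip

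\noindent{\bf 1}- A subsolution with a weak singularity is built by a perturbative expansion in spherical coordinates, different for $p<2$ and $p\ge2$. It relies on a fine study of an ordinary differential equation.\smallskip

\noindent{\bf 2}- The classification uses a boundary Harnack inequality for \eqref{E} and a rigidity theorem for $p$-harmonic functions in a half-space, both proved there.\smallskip

\noindent{\bf 3}- For existence and classification $\partial\Omega$ is assumed flat near $0$, except when $p=N$, which is treated separately by conformal invariance.\medskip

We know of no later simplification; \cite{V} is a general reference on the subject. The aim of this article is to prove the five theorems of \cite{BGV2} without these three parts. We keep their lettering.

Put $H=\R^N_+=\{x_N>0\}$, $S^{N-1}_+=S^{N-1}\cap H$ and $\Sigma=\ov{S^{N-1}_+}$. By \cite{PV} (see also \cite[Theorem 1.2]{LMTW}, and \cite{KV} for $N=2$) there are $\beta_*>0$ and $\psi_*\in C^2(\Sigma)$, positive in $S^{N-1}_+$, zero on the equator and with maximum $1$, such that
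\[
\Psi_*(x)=|x|^{-\beta_*}\psi_*(x/|x|)
\]
is $p$-harmonic in $H$. Our first statement is auxiliary and, in contrast with \cite{BGV2}, plays no part in the other proofs.

\begin{main}\label{A}
The number $\beta_*-\frac{N-1}{p-1}$ has the sign of $(2-p)(N-p)$. It vanishes exactly when $p=2$ or $p=N$.
\end{main}

We set
\[
a=q+1-p\in(0,1),\qquad \beta_q=\frac{p-q}{a},\qquad q_*=p-\frac{\beta_*}{\beta_*+1},
\]
so that $q<q_*$ is equivalent to $\beta_q>\beta_*$. A separable function $|x|^{-\beta_q}\omega(x/|x|)$, with $\omega\in C^1(S^{N-1}_+)\cap C(\Sigma)$, solves \eqref{E} in $H$ and vanishes on $\partial H\setminus\{0\}$ if and only if
\begin{equation}\label{sph}
\begin{aligned}
-\operatorname{div}'\big(Q^{\frac{p-2}2}\nabla'\omega\big)-\beta_q\big(\beta_q(p-1)+p-N\big)Q^{\frac{p-2}2}\omega+Q^{\frac q2}&=0&&\text{in }S^{N-1}_+,\\
\omega&=0&&\text{on }\partial S^{N-1}_+,
\end{aligned}
\end{equation}
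where $Q=\beta_q^2\omega^2+|\nabla'\omega|^2$ and primes denote operators on the sphere.

\begin{main}\label{B}
(i) If $q<q_*$, problem \eqref{sph} has exactly one positive solution $\omega_*$.

\noindent(ii) If $q\ge q_*$, it has none.
\end{main}

We write $U_*(x)=|x|^{-\beta_q}\omega_*(x/|x|)$. The same exponent decides removability.

\begin{main}\label{C}
If $q\ge q_*$, then $\CS(\Omega)=\{0\}$.
\end{main}

Near $0$ the domain is $\{x_N>\varphi(x')\}$, with $\varphi\in C^2$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Put
\[
\Phi(x)=(x',x_N-\varphi(x')),\qquad T^\beta_ru(y)=r^\beta u\big(\Phi^{-1}(ry)\big).
\]
If the boundary is flat near $0$, then $\Phi$ is the identity. The next two theorems are the main result.

\begin{main}\label{D}
Let $q<q_*$. For each $k\in(0,\infty)$ there is exactly one $u_k\in\CS(\Omega)$ with
\begin{equation}\label{weak}
\lim_{x\to0}\frac{u_k(x)}{\Psi_*(\Phi(x))}=k.
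\end{equation}
As $k\to\infty$, $u_k$ increases to the only $u_\infty\in\CS(\Omega)$ with
\begin{equation}\label{strong}
\lim_{x\to0}\frac{u_\infty(x)}{U_*(\Phi(x))}=1.
\end{equation}
These functions belong to $C^1(\ov\Omega\setminus\{0\})$. As $r\to0$, $T_r^{\beta_*}u_k\to k\Psi_*$ and $T_r^{\beta_q}u_\infty\to U_*$ in $C^1_{loc}(\ov H\setminus\{0\})$.
\end{main}

\begin{main}\label{Ecl}
Let $q<q_*$. Every nonzero $u\in\CS(\Omega)$ is one of the $u_k$, $0<k\le\infty$.
\end{main}

In particular, if $x\to0$ and $x/|x|\to\sigma\in S^{N-1}_+$, then $|x|^{\beta_*}u_k(x)\to k\psi_*(\sigma)$ and $|x|^{\beta_q}u_\infty(x)\to\omega_*(\sigma)$. By Theorem \ref{Ecl}, these limits already characterize the solutions in $\CS(\Omega)$. (The introduction of \cite{BGV2} has $\psi_*$ in the second limit; the profile proved in its Section 4 is $\omega_*$.) When $p=N$, the denominator in \eqref{weak} is equivalent to $\operatorname{dist}(x,\partial\Omega)/|x|^2$. Theorem \ref{C} includes the case $q=q_*$, $p\ne N$, for an arbitrary curved boundary, which the proofs in \cite{BGV2} do not reach.

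The main idea is to look for barriers of the form $F(h)$, with $h=\Psi_*\circ\Phi$. If $F'>0$, then
\begin{equation}\label{chain}
\Delta_pF(h)=F'(h)^{p-1}\Big(\Delta_ph+(p-1)\frac{F''(h)}{F'(h)}|\nabla h|^p\Big).
\end{equation}
Since $|\nabla h|\ge c(1+h)^{1+1/\beta_*}$, the last term controls both the absorption and the error $\Delta_ph$ caused by curvature, provided $F'$ solves a Bernoulli equation. That equation has positive solutions with a finite limit at infinity exactly when $q<q_*$. A single formula then gives the subsolutions for all $k\le\infty$. The classification follows by blow-up, and $\omega_*$ is obtained along the way.

Several ingredients are borrowed. Formula \eqref{Fk} below is modelled on the explicit radial solutions of \cite{BGV1}, and its case $k=\infty$ corresponds to the test function $\psi_*^{\beta_q/\beta_*}$ of \cite{BGV2}. The radial bound of Lemma \ref{bound} is in \cite{BGV2}. Scaling combined with tangency is the method of \cite{FV,KV}, and is used in \cite{BGV2} too. Armstrong, Sirakov and Smart \cite{ASS} studied quotients by a flattened singular solution for homogeneous uniformly elliptic equations, using a boundary Harnack inequality. The translation argument in Lemma \ref{comp} is that of Barles and Busca \cite{BB}. The test function in the Appendix comes from \cite{LMTW}. We assume no result of \cite{BGV1,BGV2}. Apart from the existence of $\Psi_*$ and textbook material, we use only the facts (R1) and (R2) below.

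In the sequel $B_r$ is the open ball of radius $r$ centered at $0$, $B_r^+=B_r\cap H$ and $\ov B_0=\{0\}$. The set $\CS(H)$ is defined like $\CS(\Omega)$, with the additional condition $u(x)\to0$ as $|x|\to\infty$.

\section{A priori estimates}

\subsection{Regularity and comparison}

Rescaling leads to the equations
\begin{equation}\tag{$E_\lambda$}
-\Delta_pu+\lambda|\nabla u|^q=0,\qquad\lambda\ge0.
\end{equation}
We use the following known results.\medskip

\noindent{\bf(R1)} (Regularity \cite{To,Li}, in its local form.) {\it Let $u\in W^{1,p}(O\cap B)$, where $O$ is open and $B$ is a ball, satisfy $|u|\le L$ and $\Delta_pu=f$ with $|f|\le L(1+|\nabla u|^p)$. Assume that $\partial O\cap B$ is empty or of class $C^2$, and that $u$ has $C^2$ boundary values on it. Then $u$ is $C^{1,\alpha}$ on $\ov O\cap B'$ for each ball $B'\Subset B$. The exponent and the norm depend only on $N,p,L$, the two balls, and $C^2$ bounds for the boundary and the boundary values.}\medskip

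\noindent{\bf(R2)} (Strong maximum principle and Hopf lemma \cite[Theorems 5.3.1, 5.5.1]{PS}.) {\it A nonnegative $C^1$ weak supersolution of $(E_\lambda)$ in a domain is either zero or positive. If it is positive, is $C^1$ up to a boundary point with an interior tangent ball, and vanishes at that point, then its inner normal derivative there is positive.}\medskip

Subsolutions of $(E_\lambda)$ are $p$-subharmonic. So by (R2) a subsolution is constant near a local maximum, and a supersolution is constant near a local minimum. For $u\in\CS(\Omega)$, the test functions $\zeta^p(u-\ep)_+$, with $\zeta$ a cut-off vanishing near $0$, show that $u$ is $W^{1,p}$ up to the boundary away from $0$. Thus (R1) applies and $u\in C^1(\ov\Omega\setminus\{0\})$.

Where $\nabla u\ne0$, the operator takes the form
\[
\Delta_pu=|\nabla u|^{p-2}\tr\big(A(\nabla u)D^2u\big),\qquad A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},
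\]
and $A$ is uniformly positive definite. By (R1) and linear elliptic theory \cite{GT}, a solution is $C^2$ near each point where its gradient is nonzero, including points of a flat boundary portion on which it vanishes. From now on, \emph{sub- and supersolutions} are $C^1$ functions which are $C^2$ where their gradient is nonzero. They refer to \eqref{E} unless $\lambda$ is specified. Adding a constant preserves them, and multiplying by $c\ge1$ preserves supersolutions, because $q>p-1$.

\begin{lemma}\label{tang}
Let $u\le v$ be a subsolution and a supersolution of $(E_\lambda)$, both $C^2$ in a relative neighborhood of $y$ in $\ov H$. If $u(y)=v(y)$ and $\nabla u(y)=\nabla v(y)\ne0$, then $u=v$ near $y$.
\end{lemma}

\begin{proof}
Near $y$, the function $w=v-u\ge0$ satisfies
\begin{align*}
\tr\big(A(\nabla u)D^2w\big)&\le\lambda\big(|\nabla v|^{a+1}-|\nabla u|^{a+1}\big)+\tr\big((A(\nabla u)-A(\nabla v))D^2v\big)\\
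&\le C|\nabla w|.
\end{align*}
Apply the linear strong maximum principle and Hopf lemma \cite[Section 3.2]{GT}.
\end{proof}

\begin{lemma}\label{comp}
Let $u,v\in C(\ov O)$ be a subsolution and a supersolution in an open set $O$, with $u\le v$ on $\partial O$. If $O$ is unbounded, assume also $\limsup_{|x|\to\infty}(u-v)\le0$. Then $u\le v$ in $O$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u-\ep$ and $O$ by $O\cap B_R$, we may take $O$ bounded. Suppose the conclusion fails. For $c>1$ close to $1$ and $w=cv$, the set $Z$ of maximum points of $u-w$ is a nonempty compact subset of $O$. Fix an open set $O'$ with $Z\subset O'\Subset O$. For small $|z|$ the function
\[
\mu(z)=\max_{x\in\ov{O'}}\{u(x+z)-w(x)\}
\]
is Lipschitz, and the maximum is attained at some $x\in O'$. There $\nabla u(x+z)=\nabla w(x)=:\xi$. If $\xi\neq0$, then $D^2u(x+z)\le D^2w(x)$, whence
\[
|\xi|^q\le\Delta_pu(x+z)\le\Delta_pw(x)\le c^{-a}|\xi|^q,
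\]
which is absurd. So $\xi=0$, and $\mu(z')-\mu(z)\ge u(x+z')-u(x+z)=o(|z'-z|)$. Hence $\nabla\mu=0$ wherever it exists, and $\mu$ is constant near $0$.

For $x\in Z$ and small $|z|$, both $u(x+z)-w(x)$ and $u(x)-w(x-z)$ are therefore at most $\mu(0)=u(x)-w(x)$. Thus $u$ has a local maximum and $w$ a local minimum at $x$, and both are constant near $x$. So $Z$ is open as well as compact, a contradiction.
\end{proof}

\begin{cor}\label{uniq}
If $u,v\in\CS(\Omega)$, $v\neq0$ and $\limsup_{x\to0}u/v\le1$, then $u\le v$.
\end{cor}

\begin{proof}
For $c>1$ and small $r$, compare $u$ with $cv$ in $\Omega\setminus\ov B_r$.
\end{proof}

\begin{lemma}\label{dir}
Let $O$ be a bounded $C^2$ domain and $b\in C^2(\partial O)$. Then \eqref{E} has a solution $u\in C^1(\ov O)$ in $O$ with $u=b$ on $\partial O$, and $\min b\le u\le\max b$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $v\in C^1(\ov O)$, let $S(t,v)$ be the unique solution of $\Delta_pu=t|\nabla v|^q$ with boundary values $b$. Its supremum norm is controlled by those of $b$ and $\nabla v$. By (R1) and uniqueness, $S$ is compact and continuous with values in $C^1(\ov O)$, and $S(0,\cdot)$ is a constant map. A fixed point of $S(t,\cdot)$ solves $(E_t)$. It lies between $\min b$ and $\max b$ by (R2), and so is bounded in $C^1(\ov O)$ by (R1), uniformly in $t$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point for $t=1$.
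\end{proof}

\subsection{Boundary a priori estimates}

From here to the end of Section \ref{s:rem} we also allow $\Omega=H$.

\begin{lemma}\label{bound}
Put $c_0=\beta_q^{-1}((p-1)/a)^{1/a}$. Let $u\in C(\ov\Omega\setminus B_\ep)$ be a solution in $\Omega\setminus\ov B_\ep$ which vanishes on $\partial\Omega\setminus B_\ep$, and at infinity if $\Omega=H$. Then $u(x)\le c_0(|x|-\ep)^{-\beta_q}$. In particular,
\begin{equation}\label{KO}
u(x)\le c_0|x|^{-\beta_q}\qquad\text{for all }u\in\CS(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The function $V(r)=c_0(r-\ep)^{-\beta_q}$ satisfies $V'<0$ and $(p-1)|V'|^{p-2}V''=|V'|^q$. So $V(|x|)$ is a supersolution, infinite on $\partial B_\ep$. Apply Lemma \ref{comp} in $\Omega\setminus\ov B_{\ep'}$, with $\ep'>\ep$ close to $\ep$.
\end{proof}

Fix $\delta\in(0,1]$ such that $\Phi$ maps a neighborhood of $0$ diffeomorphically onto $B_{2\delta}$, and the part of $\Omega$ in it onto $B^+_{2\delta}$. For $r\le\delta$ put
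\[
D_r=\Phi^{-1}(B_r^+),\qquad\Gamma_r=\Phi^{-1}(r\Sigma),\qquad D=D_\delta,\qquad h=\Psi_*\circ\Phi.
\]

\begin{lemma}\label{cpt}
Let $u\in\CS(\Omega)$, $r_n\to0$, $\mu_n>0$ and $v_n(y)=u(\Phi^{-1}(r_ny))/\mu_n$. Assume that $\lambda_n:=(r_n^{\beta_q}\mu_n)^a\to\lambda<\infty$, and that $(v_n)$ is locally bounded in $\ov H\setminus\ov B_s$ for some $s\in[0,1)$. Then a subsequence converges in $C^1_{loc}(\ov H\setminus\ov B_s)$ to a nonnegative solution of $(E_\lambda)$ vanishing on $\partial H\setminus\ov B_s$.
\end{lemma}

\begin{proof}
The function $u(r_nx)/\mu_n$ solves $(E_{\lambda_n})$ in $r_n^{-1}\Omega$. It equals $v_n\circ\Phi_n$, where $\Phi_n(x)=r_n^{-1}\Phi(r_nx)$ tends to the identity in $C^2_{loc}$. So (R1) bounds $(v_n)$ locally in $C^{1,\alpha}$, and we pass to the limit in the weak formulation.
\end{proof}

We shall take quotients on $\Sigma$. Let $v$ be $C^1$ near $\Sigma$ in $\ov H$ and vanish on $\partial H$. Near the equator, $v(y)/y_N=\int_0^1\partial_Nv(y',ty_N)\,dt$. Hence $v/y_N$ extends continuously to $\Sigma$, and $C^1$ convergence of such functions implies uniform convergence of these quotients. If $w$ is a positive solution of some $(E_\lambda)$ vanishing on $\partial H$, then $w/y_N>0$ on $\Sigma$ by (R2), so that $v/w\in C(\Sigma)$. If moreover $v\le\Lambda w$ near $\Sigma$ and $v/w=\Lambda$ at $\sigma\in\Sigma$, then $v$ and $\Lambda w$ have the same value and gradient at $\sigma$. We then say that they \emph{touch} at $\sigma$.

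For $u\in\CS(\Omega)$ we define
\[
m(r)=\max_{\Gamma_r}u,\qquad M(r)=\max_{\Gamma_r}\frac uh=\max_\Sigma\frac{T_r^{\beta_*}u}{\Psi_*},\qquad k(u)=\liminf_{r\to0}M(r).
\]
Comparison with constants gives
\begin{equation}\label{out}
u\le m(r)\qquad\text{in }\Omega\setminus D_r.
\end{equation}
By \eqref{KO}, Lemma \ref{cpt} applies to $T^{\beta_q}_{r_n}u$, with $\lambda_n=1$ and $s=0$, for every sequence $r_n\to0$. Hence, for small $r$,
\begin{equation}\label{Mb}
m(r)\le Cr^{-\beta_q},\qquad M(r)\le Cr^{\beta_*-\beta_q}.
\end{equation}

\section{Boundary singularities}

\subsection{The barriers}

Define $\gamma$ by $1+\gamma=(p-q)(1+1/\beta_*)$. Then $1+\gamma/a=\beta_q/\beta_*$, so $\gamma>0$ exactly when $q<q_*$.

\begin{lemma}\label{hl}
The gradient of $h$ does not vanish in $D$, and there is $K>0$ such that, in $D$,
\begin{equation}\label{hest}
\frac{|\Delta_ph|}{(p-1)|\nabla h|^p}\le K(1+h)^{-1-1/\beta_*},\qquad
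\frac{|\nabla h|^q}{(p-1)|\nabla h|^p}\le K(1+h)^{-1-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\Psi_*\ne0$ on $\ov H\setminus\{0\}$: in $H$ the radial derivative is negative, and on $\partial H$ we use (R2). Put $\rho=|\Phi(x)|$. By homogeneity, $|\nabla h|$ is comparable to $\rho^{-\beta_*-1}$. Since $1+h\le2\rho^{-\beta_*}$,
\begin{equation}\label{grad}
|\nabla h|\ge c(1+h)^{1+1/\beta_*}.
\end{equation}
This gives the second inequality. Next, $D\Phi=I+O(\rho)$ and $D^2\Phi=O(1)$, so
\[
A(\nabla h)=A(\nabla\Psi_*\circ\Phi)+O(\rho),\qquad D^2h=D^2\Psi_*\circ\Phi+O(\rho^{-\beta_*-1}).
\]
As $D^2\Psi_*\circ\Phi=O(\rho^{-\beta_*-2})$ and $\tr(A(\nabla\Psi_*)D^2\Psi_*)=0$, we get $\tr(A(\nabla h)D^2h)=O(\rho^{-\beta_*-1})$. Thus $|\Delta_ph|\le C|\nabla h|^{p-1}$, and \eqref{grad} gives the first inequality.
\end{proof}

For $t\ge0$ put
\[
g(t)=\exp\big(K\beta_*(1+t)^{-1/\beta_*}\big),\qquad G(t)=\int_0^tg(s)\,ds.
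\]
If $q<q_*$ and $0<k\le\infty$, put also
\begin{equation}\label{Fk}
f_k(t)=\Big(k^{-a}+\frac{aK}{\gamma}(1+t)^{-\gamma}\Big)^{-1/a},\qquad F_k(t)=\int_0^t\frac{f_k(s)}{g(s)}\,ds.
\end{equation}
The factor $g$ only compensates for curvature. It decreases to $1$, and $f_k$ increases to $k$. Hence $t\le G(t)\le g(0)t$, $F_k(t)\le kt$ for finite $k$, and $F_k\uparrow F_\infty$ as $k\to\infty$. As $t\to\infty$,
\begin{equation}\label{asy}
G(t)\sim t,\qquad F_k(t)\sim kt\quad(k<\infty),\qquad F_\infty(t)\sim c_1t^{\beta_q/\beta_*},
\end{equation}
with $c_1>0$. On $\Gamma_\delta$ all the $F_k(h)$ are bounded by $m_0:=F_\infty(\delta^{-\beta_*})$.

\begin{prop}\label{bar}
For every $\kappa>0$, $\kappa G(h)$ is a supersolution in $D$. If $q<q_*$, then $F_k(h)$ is a subsolution in $D$ for every $k\in(0,\infty]$.
\end{prop}

\begin{proof}
We have $G''/G'=-K(1+t)^{-1-1/\beta_*}$. So \eqref{chain} and \eqref{hest} give $\Delta_pG(h)\le0$, which proves the first claim. For $F=F_k$ we have $0<F'\le f_k$ and
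\[
\frac{F''}{F'}=K(1+t)^{-1-1/\beta_*}+Kf_k^a\,(1+t)^{-1-\gamma}.
\]
By \eqref{chain} and the two inequalities \eqref{hest} in turn,
\[
\Delta_pF(h)\ge(p-1)K\,F'(h)^{p-1+a}(1+h)^{-1-\gamma}|\nabla h|^p\ge F'(h)^q|\nabla h|^q.\qedhere
\]
\end{proof}

\subsection{Strongly singular solutions}

In the half-space, $T_\ell v(y):=\ell^{\beta_q}v(\ell y)$ maps $\CS(H)$ to itself.

\begin{prop}\label{rig}
There is at most one $v\in\CS(H)$ with $\inf_{r>0}r^{\beta_q}v(re_N)>0$. If it exists, it has the form $|y|^{-\beta_q}\omega(y/|y|)$ with $\omega$ a positive solution of \eqref{sph}.
\end{prop}

\begin{proof}
Fix $c>0$ such that the set $\CL$ of $v\in\CS(H)$ for which this infimum is at least $c$ is nonempty. It is invariant under all $T_\ell$, and compact in $C^1_{loc}(\ov H\setminus\{0\})$ by \eqref{KO} and (R1). So the continuous function $(v,w,\sigma)\mapsto(v/w)(\sigma)$ attains its maximum $\Lambda\ge1$ over $\CL\times\CL\times\Sigma$ at some triple $(v,w,\sigma)$. By invariance,
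\begin{equation}\label{pair}
v_1\le\Lambda v_2\quad\text{in }H\qquad\text{for all }v_1,v_2\in\CL.
\end{equation}
In particular $v$ and the supersolution $\Lambda w$ touch at $\sigma$.

We claim that $\nabla w(\sigma)\ne0$. On the equator this is (R2). Otherwise, \eqref{pair} gives $v(\sigma)\le\Lambda T_\ell w(\sigma)$ for all $\ell>0$, with equality at $\ell=1$. Differentiating in $\ell$, we obtain $\sigma\cdot\nabla w(\sigma)=-\beta_qw(\sigma)<0$.

By Lemma \ref{tang}, $v=\Lambda w$ near $\sigma$. So $w$ and $\Lambda w$ both solve \eqref{E} in an open set where $\nabla w\ne0$. This forces $\Lambda^q=\Lambda^{p-1}$, that is, $\Lambda=1$. By \eqref{pair}, $\CL$ has a single element, which is therefore fixed by every $T_\ell$. Since $c$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\subsection{Removable boundary singularities}\label{s:rem}

\begin{prop}\label{fin}
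Let $u\in\CS(\Omega)$ and $k=k(u)<\infty$.

\noindent(i) If $k=0$, then $u=0$.

\noindent(ii) If $k>0$, then $q<q_*$, and $T_r^{\beta_*}u\to k\Psi_*$ in $C^1_{loc}(\ov H\setminus\{0\})$ as $r\to0$.
\end{prop}

\begin{proof}
Let $\kappa>k$. There are arbitrarily small $r$ with $u\le\kappa h\le\kappa G(h)$ on $\Gamma_r$. For these, Proposition \ref{bar} and Lemma \ref{comp} give $u\le\kappa G(h)+m(\delta)$ in $D\setminus\ov D_r$. Letting $r\to0$ and $\kappa\to k$,
\begin{equation}\label{up}
u\le kG(h)+m(\delta)\qquad\text{in }D.
\end{equation}

(i) By \eqref{up} and \eqref{out}, $u\le m(\delta)$ in $\Omega$. If $m(\delta)>0$, then $u$ attains its maximum at a point of $\Omega\cap\Gamma_\delta$. It is then a positive constant, contrary to the boundary condition.

(ii) By \eqref{Mb}, $\beta_q\ge\beta_*$. Let $r_n\to0$. By \eqref{up}, Lemma \ref{cpt} applies to $T^{\beta_*}_{r_n}u$, with $s=0$ and $\lambda_n=r_n^{a(\beta_q-\beta_*)}$. A subsequence converges to a solution $v$ of $(E_\lambda)$, where $\lambda=0$ if $q<q_*$ and $\lambda=1$ if $q=q_*$. From \eqref{up} and \eqref{asy} we get $v\le k\Psi_*$ in $H$, while
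\[
\max_\Sigma v/\Psi_*=\lim M(r_n)\ge k.
\]
So $v$ touches $k\Psi_*$, which is a supersolution of $(E_\lambda)$ with nonvanishing gradient. By Lemma \ref{tang}, the closed subset $\{v=k\Psi_*\}$ of $H$ is nonempty and open. Thus $v=k\Psi_*$. This function does not solve $(E_1)$, so $q<q_*$. As the limit does not depend on the sequence, the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{C} and \ref{B}(ii)]
Let $q\ge q_*$ and $u\in\CS(\Omega)$. Then $k(u)<\infty$ by \eqref{Mb}, and $u=0$ by Proposition \ref{fin}. The case $\Omega=H$ excludes positive solutions of \eqref{sph}.
\end{proof}

\subsection{Weakly singular solutions}

From now on $\Omega$ is bounded.

\begin{prop}\label{ex}
Let $q<q_*$ and $0<k<\infty$. There is exactly one $u_k\in\CS(\Omega)$ satisfying \eqref{weak}. Moreover $T_r^{\beta_*}u_k\to k\Psi_*$ in $C^1_{loc}(\ov H\setminus\{0\})$, and $u_k$ increases with $k$.
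\end{prop}

\begin{proof}
For small $\ep$, push $\partial\Omega$ slightly inwards near $0$ to obtain a $C^2$ domain $\Omega^\ep$ with $\Omega\setminus B_\ep\subset\Omega^\ep\subset\Omega$ and $0\notin\ov{\Omega^\ep}$. Let $b=F_k(h)$ on $\partial\Omega^\ep\cap\ov D$ and $b=0$ on the rest of $\partial\Omega^\ep$. Then $b$ is $C^2$ and vanishes outside $B_\ep$. Let $w_\ep\ge0$ be the solution in $\Omega^\ep$ given by Lemma \ref{dir}. By Lemma \ref{bound},
\begin{equation}\label{we}
w_\ep(x)\le c_0(|x|-\ep)^{-\beta_q}\qquad\text{for }|x|>\ep.
\end{equation}
So $w_\ep\le m_1$ on $\Gamma_\delta$, with $m_1$ independent of $\ep$. Since $F_k\le kG$, Proposition \ref{bar} and Lemma \ref{comp} yield
\begin{equation}\label{sand}
F_k(h)-m_0\le w_\ep\le kG(h)+m_1\qquad\text{in }D\cap\Omega^\ep.
\end{equation}
By \eqref{we} and (R1), $w_\ep$ converges along a sequence $\ep\to0$ to some $u_k\in\CS(\Omega)$, which satisfies \eqref{sand} in $D$. By \eqref{asy}, $T_r^{\beta_*}u_k\to k\Psi_*$ pointwise. By \eqref{sand} and Lemma \ref{cpt} the convergence holds in $C^1_{loc}(\ov H\setminus\{0\})$, and this implies \eqref{weak}. Uniqueness and monotonicity follow from Corollary \ref{uniq}.
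\end{proof}

\noindent{\it Remark.} The same approximation extends Theorem \ref{C} to any bounded domain $O$ with an exterior tangent ball $B$ at $0$, as obtained in \cite{BGV2} for $p=N$. Let $u\in\CS(O)$, and take $\Omega=B_R\setminus\ov B\supset O$ with $R$ large. Solve the Dirichlet problem in $\Omega^\ep$ with data $b\ge0$ that vanish outside $B_{2\ep}$ and exceed $\sup_{O\cap\Omega^\ep}u$ in $\ov B_\ep$. The solutions dominate $u$ in $O\cap\Omega^\ep$. By Lemma \ref{bound} and (R1), a subsequence converges to an element of $\CS(\Omega)$. If $q\ge q_*$, this element is $0$, and so is $u$.

\section{Classification of boundary singularities}

It remains to treat the case $k(u)=\infty$.

\begin{prop}\label{inf}
Let $q<q_*$, $u\in\CS(\Omega)$ and $k(u)=\infty$. Then the function described in Proposition \ref{rig} exists, and $T_r^{\beta_q}u$ converges to it in $C^1_{loc}(\ov H\setminus\{0\})$ as $r\to0$.
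\end{prop}

\begin{proof}
{\it Step 1: $\min_{\Gamma_{r_n}}u/h\to\infty$ along some sequence $r_n\to0$.} We use a standard doubling argument. By (R2), $m(r)>0$. There are $r_n\to0$ with
\[
m(r_n/2)\le2^{\beta_q+1}m(r_n),
\]
since otherwise $m(2^{-j}r)\ge2^{j(\beta_q+1)}m(r)$ for some $r$ and all $j$, contradicting \eqref{Mb}. Put $v_n(y)=u(\Phi^{-1}(r_ny))/m(r_n)$. By \eqref{out}, $v_n\le2^{\beta_q+1}$ for $|y|\ge\frac12$. By \eqref{Mb}, the numbers $\lambda_n=(r_n^{\beta_q}m(r_n))^a$ are bounded.

By Lemma \ref{cpt}, a subsequence converges in $C^1_{loc}(\ov H\setminus\ov B_{1/2})$ to a nonnegative solution $v$ of some $(E_\lambda)$, with $\max_\Sigma v=1$. By (R2), $v/\Psi_*$ is positive and continuous on $\Sigma$. So the minimum and the maximum of $v_n/\Psi_*$ on $\Sigma$ are comparable for large $n$. That is,
\[
\min_{\Gamma_{r_n}}u/h\ge cM(r_n)\to\infty.
\]

{\it Step 2: the lower bound.} Fix $k<\infty$. For large $n$ we have $u\ge kh\ge F_k(h)$ on $\Gamma_{r_n}$. By Proposition \ref{bar} and Lemma \ref{comp}, $u\ge F_k(h)-m_0$ in $D\setminus\ov D_{r_n}$. Letting $n\to\infty$ and then $k\to\infty$,
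\begin{equation}\label{low}
u\ge F_\infty(h)-m_0\qquad\text{in }D.
\end{equation}

{\it Step 3: blow-up.} By \eqref{KO} and Lemma \ref{cpt}, every sequence $r\to0$ has a subsequence along which $T_r^{\beta_q}u$ converges in $C^1_{loc}(\ov H\setminus\{0\})$ to a solution $v$ of \eqref{E} in $H$, vanishing on $\partial H\setminus\{0\}$. By \eqref{KO}, \eqref{low} and \eqref{asy},
\[
c_1\Psi_*(y)^{\beta_q/\beta_*}\le v(y)\le c_0|y|^{-\beta_q}.
\]
So $v\in\CS(H)$, and $v$ is the function of Proposition \ref{rig}, whatever the sequence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B}(i), \ref{D} and \ref{Ecl}]
The functions $u_k$ of Proposition \ref{ex} increase with $k$. By \eqref{KO} and (R1) they converge to some $u_\infty\in\CS(\Omega)$, and $k(u_\infty)=\infty$ because $u_\infty\ge u_k$ for all $k$. Propositions \ref{inf} and \ref{rig} then provide a positive solution $\omega_*$ of \eqref{sph}. Any positive solution of \eqref{sph} yields a function as in Proposition \ref{rig}, so $\omega_*$ is unique. This proves Theorem \ref{B}(i).

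By Proposition \ref{inf}, $T_r^{\beta_q}u_\infty\to U_*$ in $C^1_{loc}(\ov H\setminus\{0\})$, which implies \eqref{strong}. Uniqueness follows from Corollary \ref{uniq}, and Theorem \ref{D} is proved.

Finally, let $u\in\CS(\Omega)$ be nonzero and $k=k(u)$. Then $k>0$ by Proposition \ref{fin}(i). If $k<\infty$, $u$ satisfies \eqref{weak} by Proposition \ref{fin}(ii). If $k=\infty$, it satisfies \eqref{strong} by Proposition \ref{inf}. In both cases $u=u_k$.
\end{proof}

\section{Appendix: Estimates on $\beta_*$}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\beta=\frac{N-1}{p-1}$ and $w=r^{-\beta}\cos\theta$, where $r=|x|$ and $\cos\theta=x_N/r$. With $P=\beta^2\cos^2\theta+\sin^2\theta$, a direct computation (compare \cite[Section 3]{LMTW}) gives
\[
\Delta_pw=(p-2)(\beta^2-1)\,r^{-(\beta+1)(p-1)-1}P^{\frac{p-4}2}\sin^2\theta\cos\theta.
\]
Off the axis, this has the sign of $s=(p-2)(N-p)$.

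If $s\ge0$, let $\kappa=\max_\Sigma w/\Psi_*$. The weak comparison principle for $\Delta_p$ gives $w\le\kappa\Psi_*$ in $H\setminus B_1$, and letting $r\to\infty$ shows that $\beta\ge\beta_*$. If $s\le0$, the same argument with $\kappa=\min_\Sigma w/\Psi_*>0$ gives $\beta\le\beta_*$. If $\beta=\beta_*$, then $w$ and $\kappa\Psi_*$ are ordered in all of $H$ and touch on $\Sigma$. By Lemma \ref{tang} with $\lambda=0$, $w$ is $p$-harmonic in an open set, so $s=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S. N. Armstrong, B. Sirakov, C. K. Smart, {\it Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. {\bf205} (2012), 345--394.

\bibitem{BB} G. Barles, J. Busca, {\it Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations {\bf26} (2001), 2323--2337.

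\bibitem{BGV1} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, {\it Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. {\bf267} (2014), 3294--3331.

\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, {\it Boundary singularities of positive solutions of quasilinear Hamilton--Jacobi equations}, Calc. Var. Partial Differential Equations {\bf54} (2015), 3471--3515; arXiv:1412.4613.

\bibitem{FV} A. Friedman, L. V\'eron, {\it Singular solutions of some quasilinear elliptic equations}, Arch. Rational Mech. Anal. {\bf96} (1986), 359--387.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KV} S. Kichenassamy, L. V\'eron, {\it Singular solutions of the $p$-Laplace equation}, Math. Ann. {\bf275} (1986), 599--615.

\bibitem{Li} G. M. Lieberman, {\it Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. {\bf12} (1988), 1203--1219.

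\bibitem{LMTW} J. G. Llorente, J. J. Manfredi, W. C. Troy, J.-M. Wu, {\it On $p$-harmonic measures in half spaces}, Ann. Mat. Pura Appl. {\bf198} (2019); arXiv:1807.10367.

\bibitem{NV} T. Nguyen-Phuoc, L. V\'eron, {\it Boundary singularities of solutions to elliptic viscous Hamilton--Jacobi equations}, J. Funct. Anal. {\bf263} (2012), 1487--1538.

\bibitem{PV} A. Porretta, L. V\'eron, {\it Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. {\bf11} (2009), 1285--1305.

\bibitem{PS} P. Pucci, J. Serrin, {\it The Maximum Principle}, Birkh\"auser, 2007.

\bibitem{To} P. Tolksdorf, {\it Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf51} (1984), 126--150.

\bibitem{V} L. V\'eron, {\it Local and Global Aspects of Quasilinear Degenerate Elliptic Equations}, World Scientific, 2017.

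\end{thebibliography}
\end{document}
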